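\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ptr}{/\!/}
\newcommand{\mequal}{\overset{\mathrm{m}}{=}}
\newcommand{\mleq}{\overset{\mathrm{m}}{\leq}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the Bismut-Stroock Hessian formula]
{A short proof of the localized Bismut-Stroock Hessian formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the localized Bismut-Stroock formula
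of Chen, Cheng and Thalmaier for the Hessian of the heat semigroup on a
Riemannian manifold. The weight is written as a single stochastic integral of
the same shape as in Bismut's gradient formula, and the underlying martingale
is then verified in one step by the product rule. The test process only needs
finite expected energy. As an application we recover the local Hessian
estimates of these authors for harmonic functions, with smaller constants.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is an $n$-dimensional connected complete Riemannian manifold
and $L=\frac12\Delta$. Fix $x\in M$. We write $X$ for Brownian motion on $M$
issued from $x$, $\zeta$ for its lifetime, $\ptr_t\colon T_xM\to T_{X_t}M$ for
parallel transport along $X$, and $B$ for the anti-development of $X$. The
minimal heat semigroup is
\[
 P_tf(x)=\E\big[f(X_t)\1_{\{t<\zeta\}}\big],\qquad f\in\mathcal B_b(M).
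\]
With the covariant differential $\D=\ptr_t\,d\,\ptr_t^{-1}$, the damped
transport is given by $\D Q_t=-\frac12\Ric^\sharp(Q_t)\,dt$,
$Q_0=\mathrm{id}$. We fix $v\in T_xM$ and abbreviate $a_t=Q_t(v)$.

Take $T>0$, a relatively compact domain $D\ni x$ with exit time $\tau_D$, and a
stopping time $0<\tau\leq\tau_D$. If $k$ is an adapted process of finite
expected energy which starts at $1$ and vanishes from time $T\wedge\tau$ on,
then Bismut's gradient formula \cite{Bismut,EL}, in the local form due to
Thalmaier \cite{Th}, reads
\begin{equation}\label{gradient}
 (\bd P_Tf)(v)=-\E\left[f(X_T)\1_{\{T<\zeta\}}
 \int_0^{T\wedge\tau}\dot k(s)\langle a_s,\ptr_sdB_s\rangle\right].
\end{equation}

Second order formulas go back to Elworthy and Li \cite{EL}. Stroock
\cite{Stroock} found an intrinsic one on compact manifolds, with one
deterministic test function. Local formulas with two random test functions are
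due to Arnaudon, Plank and Thalmaier \cite{APT} and to Thompson
\cite{Thompson}. Chen, Li and Wu \cite{CLW} carried Stroock's formula over to
complete manifolds by a second order variation of the driving noise.

We are concerned with the main theorem of Chen, Cheng and Thalmaier
\cite[Theorem~2.3]{CCT}. Our conventions are
$R(w,z)=\nabla^2_{w,z}-\nabla^2_{z,w}$ and
$\Ric^\sharp(w)=\sum_iR(w,e_i)e_i$, where $(e_i)$ denotes an orthonormal basis
of the tangent space in question. The tensor $(\bd^*R+\nabla\Ric)^\sharp$ will
be called $S$, so that
\[
 S(w,z)=-\sum_i(\nabla_{e_i}R)(e_i,w)z+(\nabla_w\Ric^\sharp)(z).
\]
Define
\begin{align*}
 W^k_t&=Q_t\int_0^tk(s)\,Q_s^{-1}\Big(R(\ptr_sdB_s,a_s)a_s
        -\tfrac12S(a_s,a_s)\,ds\Big),\\
 m_t&=\int_0^t\dot k(s)\langle a_s,\ptr_sdB_s\rangle ,
\end{align*}
and let $[m]_t=\int_0^t\dot k(s)^2|a_s|^2ds$ be the quadratic variation of
$m$. The theorem states that
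\begin{equation}\label{formula}
 (\Hess P_Tf)(v,v)=\E\left[f(X_T)\1_{\{T<\zeta\}}\left(m_{T\wedge\tau}^2
 -[m]_{T\wedge\tau}
 -\int_0^{T\wedge\tau}\dot k(s)\langle W^k_s,\ptr_sdB_s\rangle\right)\right],
\end{equation}
provided that $k$ is also bounded and non-negative and that
$\E\int_0^T|\dot k|^{2q}ds<\infty$ for some $q>1$. It has since been extended
to Neumann semigroups \cite{CTW1} and used for matrix Hessian estimates
\cite{CY}.

The proof in \cite{CCT} starts from a local martingale taken from
\cite{Thompson} and transforms it through a chain of auxiliary local
martingales, exchanging an order of integration on the way. It then requires
$L^{2p}$ estimates for $W^k$ and an approximation of $k$ near time $T$. The
proof of \eqref{gradient}, by contrast, is one application of the product rule.
This suggests a question:
\begin{quote}
\emph{Can \eqref{formula} be proved in the same way as \eqref{gradient}?}
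\end{quote}

It can, if one works with the process
\[
 Y_t=W^k_t-2m_ta_t
\]
in place of $W^k$. Then \eqref{formula} is just \eqref{gradient} with $Y$
substituted for $a$ on the right. Moreover, $Y$ solves the same linear equation
as $W^k$ with one more noise term. If $(\partial_t+L)u=0$, the covariation of
this term with $\bd u$ is $-2\dot k\,\Hess u(a,a)\,dt$, which is exactly what
is needed to cancel the derivative of $k^2$ in $k^2\Hess u(a,a)$. No auxiliary
martingales are therefore needed. Integrability follows from the standard
maximal inequalities, and $k$ is never approximated. The proof works for $q=1$,
without any bound or sign condition on $k$.

Several ingredients come from earlier work. The local martingale method is that
of \cite{EL,Th}. Lemma~\ref{commute} is classical (see \cite{CLN}) and plays
the same role in \cite{Thompson}; we include its proof. When expanded, the
martingale of Theorem~\ref{martingale} is the one in \cite[Theorem~2.1]{CCT},
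and $m^2-[m]$ is rewritten as an iterated integral in \cite[Remark~2.4]{CCT}. A
related martingale, linear in $k$, appears in \cite{CTW2}. Maximal inequalities
under an $L^2$ condition on $\dot k$, as well as smoothing of $f$ by $P_\eps$,
are used in \cite{CTW1}. Our contribution is to make the equation for $Y$ the
starting point, which reduces the argument to the three relations
\eqref{dH}--\eqref{dUI}.

Section~\ref{sec-formula} contains the complete proof of \eqref{formula}.
Section~\ref{sec-estimates} is an application, in which the same equation for
$Y$ yields local Hessian estimates.

\section{The Bismut-Stroock formula for the Hessian of $P_tf$}
\label{sec-formula}

Let $k$ be a real adapted process with absolutely continuous paths and
$\int_0^T\dot k^2ds<\infty$ almost surely. All processes are considered on
$[0,T\wedge\tau_D]$, where $X$ stays in the compact set $\bar D$. Since
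$Q_s^{-1}a_s=v$, the process $Y=W^k-2ma$ can be written as
\begin{equation}\label{Y-integral}
 Y_t=Q_t\int_0^tQ_s^{-1}\Big(k\,R(\ptr_sdB_s,a)a
 -2\dot k\,\langle a,\ptr_sdB_s\rangle a-\tfrac12k\,S(a,a)\,ds\Big).
\end{equation}
Equivalently, $Y_0=0$ and
\begin{equation}\label{Y-equation}
 \D Y=k\,R(\ptr dB,a)a-2\dot k\,\langle a,\ptr dB\rangle a
 -\tfrac12\big(k\,S(a,a)+\Ric^\sharp(Y)\big)\,dt.
\end{equation}
Put
\[
 I_t=\int_0^t\dot k(s)\langle Y_s,\ptr_sdB_s\rangle .
\]
As $2\int m\,dm=m^2-[m]$, the weight in \eqref{formula} equals
$-I_{T\wedge\tau}$.

The only geometric input is the following lemma, in which $\Box=\tr\nabla^2$.

\begin{lemma}\label{commute}
For a smooth function $u$ and a tangent vector $w$, set
\[
 J_u(w)=\sum_i(\Hess u)\big(e_i,R(e_i,w)w\big)-\tfrac12\bd u\big(S(w,w)\big).
\]
Then
\begin{align}
 (\Box\,\bd u)(w)&=(\bd\Delta u)(w)+\bd u(\Ric^\sharp w),\label{comm1}\\
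 (\Box\Hess u)(w,w)&=(\Hess\Delta u)(w,w)+2(\Hess u)(\Ric^\sharp w,w)-2J_u(w).
 \label{comm2}
\end{align}
\end{lemma}

\begin{proof}
Let $\alpha$ be a function or a $1$-form. Curvature acts as zero on functions
and by $R(w,z)\alpha=-\alpha\circ R(w,z)$ on $1$-forms. With summation over
$i$, the Ricci identity gives
\begin{align*}
 \nabla^3_{e_i,e_i,w}\alpha-\nabla^3_{e_i,w,e_i}\alpha
 &=(\nabla_{e_i}R)(e_i,w)\alpha+R(e_i,w)\nabla_{e_i}\alpha,\\
 \nabla^3_{e_i,w,e_i}\alpha-\nabla^3_{w,e_i,e_i}\alpha
 &=R(e_i,w)\nabla_{e_i}\alpha+\nabla_{\Ric^\sharp w}\alpha .
\end{align*}
Add the two lines. For $\alpha=u$ the result is \eqref{comm1}. For
$\alpha=\bd u$, evaluated at $w$, it is
\begin{align*}
 (\Box\Hess u)(w,w)-(\nabla_w\Box\,\bd u)(w)
 &=(\Hess u)(\Ric^\sharp w,w)-2(\Hess u)\big(e_i,R(e_i,w)w\big)\\
 &\quad-\bd u\big((\nabla_{e_i}R)(e_i,w)w\big).
\end{align*}
Differentiating \eqref{comm1} shows that
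\[
 (\nabla_w\Box\,\bd u)(w)=(\Hess\Delta u)(w,w)+(\Hess u)(w,\Ric^\sharp w)
 +\bd u\big((\nabla_w\Ric^\sharp)w\big),
\]
and \eqref{comm2} follows.
\end{proof}

We write $\mequal$ for equality up to the differential of a local martingale.
Recall It\^o's formula for a smooth time-dependent covariant tensor field
$\Phi$ (see \cite[Chapter~2]{Hsu}): read in the parallel frame,
$\Phi_t(X_t)$ has differential
$\nabla_{\ptr dB}\Phi+(\partial_t+\frac12\Box)\Phi\,dt$.

\begin{theorem}\label{martingale}
Let $u=u_t(y)$ be smooth on a neighborhood of $[0,T]\times\bar D$ in
$[0,T]\times M$, with $(\partial_t+L)u=0$. Then
\[
 Z_t=k(t)^2(\Hess u_t)(a_t,a_t)+k(t)\,\bd u_t(Y_t)-u_t(X_t)\,I_t
\]
is a local martingale on $[0,T\wedge\tau_D]$.
\end{theorem}

\begin{proof}
Put $H=(\Hess u)(a,a)$, $G=\bd u(Y)$, $U=u(X)$ and $J=J_u(a)$. By
Lemma~\ref{commute},
\begin{align*}
 \big((\partial_t+\tfrac12\Box)\Hess u\big)(a,a)
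 &=(\Hess u)(\Ric^\sharp a,a)-J,\\
 \big((\partial_t+\tfrac12\Box)\bd u\big)(Y)&=\tfrac12\bd u(\Ric^\sharp Y).
\end{align*}
The Ricci terms on the right cancel against the damping terms in $\D a$ and
$\D Y$. Using \eqref{Y-equation} and $dU=\bd u(\ptr dB)$, we obtain
\begin{align}
 dH&\mequal-J\,dt,\label{dH}\\
 dG&\mequal\sum_i(\Hess u)\big(e_i,\,kR(e_i,a)a
       -2\dot k\langle a,e_i\rangle a\big)\,dt
       -\tfrac12k\,\bd u\big(S(a,a)\big)\,dt\notag\\
   &=(kJ-2\dot kH)\,dt,\label{dG}\\
 d(UI)&\mequal d[U,I]=\dot kG\,dt.\label{dUI}
\end{align}
Here the sum over $i$ is the covariation of $\bd u$ with $Y$. As
$Z=k^2H+kG-UI$, the product rule gives
\[
 dZ\mequal\big\{(2k\dot kH-k^2J)+(\dot kG+k^2J-2k\dot kH)-\dot kG\big\}\,dt=0.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{integrable}
Let $\sigma\leq T\wedge\tau_D$ be a stopping time, and assume that $k(0)=1$ and
$\E\int_0^\sigma\dot k^2ds<\infty$. Then $I$ and $Z$, stopped at $\sigma$, are
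uniformly integrable martingales.
\end{lemma}

\begin{proof}
Let $\xi=1+(\int_0^\sigma\dot k^2ds)^{1/2}$, so that $\xi\in L^2$. Below, $C$
denotes deterministic constants and suprema are taken over $[0,\sigma]$. We have
$\sup|k|\leq C\xi$. By compactness of $\bar D$, the quantities $Q$, $Q^{-1}$,
$R$, $S$, $u$, $\bd u$ and $\Hess u$ are bounded by $C$ along the path.

By \eqref{Y-integral}, $Q^{-1}Y$ is thus the sum of a local martingale with
quadratic variation at most $C\xi^2$ and a process bounded by $C\xi$. Doob's
inequality gives $\sup|Y|\in L^2$. Hence
$[I]_\sigma^{1/2}\leq\xi\sup|Y|\in L^1$, and $\sup|I|\in L^1$ by the
Burkholder-Davis-Gundy inequality. Finally,
\[
 \sup|Z|\leq C\big(\xi^2+\xi\sup|Y|+\sup|I|\big)\in L^1.\qedhere
\]
\end{proof}

We shall use three standard properties of the minimal heat semigroup, see
\cite[Chapter~7]{Gr} and \cite[Chapter~4]{Hsu}. For $f\in\mathcal B_b(M)$, the
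function $P_tf$ is a smooth solution of the heat equation on
$(0,\infty)\times M$. It tends to $f$ in $L^1_{\mathrm{loc}}$ as
$t\downarrow0$. The law of $X_T$ on $\{T<\zeta\}$ has a density with respect
to the Riemannian volume.

\begin{theorem}\label{main}
Let $T>0$, let $D\ni x$ be a relatively compact domain, and let $\tau$ be a
stopping time with $0<\tau\leq\tau_D$. Let $k$ be a real adapted process with
absolutely continuous paths such that
\[
 k(0)=1,\qquad k(t)=0\ \text{ for }t\geq T\wedge\tau,\qquad
 \E\int_0^{T\wedge\tau}\dot k(s)^2\,ds<\infty.
\]
Then, for all $f\in\mathcal B_b(M)$ and $v\in T_xM$,
\begin{equation}\label{one-integral}
 (\Hess P_Tf)(v,v)=-\E\left[f(X_T)\1_{\{T<\zeta\}}
 \int_0^{T\wedge\tau}\dot k(s)\langle Y_s,\ptr_sdB_s\rangle\right].
\end{equation}
In other words, formula \eqref{formula} holds.
\end{theorem}

\begin{proof}
Let $\sigma=T\wedge\tau$ and $\eps>0$. Theorem~\ref{martingale} and
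Lemma~\ref{integrable} apply to $u_t=P_{T+\eps-t}f$ and give
$Z_0=\E Z_\sigma$. Since $k(0)=1$, $Y_0=0$ and $k(\sigma)=0$, this reads
\[
 (\Hess P_{T+\eps}f)(v,v)
 =-\E\big[(P_{T-\sigma}P_\eps f)(X_\sigma)\,I_\sigma\big]
 =-\E\big[(P_\eps f)(X_T)\1_{\{T<\zeta\}}I_\sigma\big],
\]
where the second equality is the strong Markov property. Let $\eps\downarrow0$
along a sequence for which $P_\eps f\to f$ almost everywhere. The left side
tends to $(\Hess P_Tf)(v,v)$. On the right, $(P_\eps f)(X_T)\to f(X_T)$ almost
surely on $\{T<\zeta\}$, and the integrand is dominated by
$\|f\|_\infty|I_\sigma|\in L^1$. This proves \eqref{one-integral}.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item By H\"older's inequality, every $k$ admitted in \cite[Theorem~2.3]{CCT}
satisfies the assumptions of Theorem~\ref{main}. Completeness of $M$ has not
been used. Polarization gives $(\Hess P_Tf)(v,w)$. Theorem~\ref{martingale},
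applied to $u_t=P_{T-t}f$ on shorter time intervals, gives
\cite[Theorem~2.1]{CCT}.
\item We quote \cite{CCT} from its arXiv version of October 2021. In the
display of Theorem~2.3 there, $W^k$ is written out and the term containing $S$
has the coefficient $-1$, whereas the definition of $W^k$ gives $+\frac12$.
This is a misprint: the proof and Remark~2.4 of that paper have
\eqref{formula}, as does \cite[Theorem~3.1]{CTW1}.
\item Only the definition $\bd^*R(w)z=-\sum_i(\nabla_{e_i}R)(e_i,w)z$ enters
our proof. With our convention for $R$, the Bianchi identity gives
$\langle\bd^*R(w)z,y\rangle=(\nabla_z\Ric)(w,y)-(\nabla_y\Ric)(w,z)$, which is
opposite in sign to the identity recorded in \cite{CCT}.
\end{enumerate}
\end{remark}

\section{Hessian estimates for harmonic functions and heat semigroups}
\label{sec-estimates}

Since the weight is one stochastic integral, It\^o's isometry reduces Hessian
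estimates to a bound on $Y$. Let $D\ni x$ be a relatively compact domain with
non-empty boundary, and let $\delta_x$ be the distance from $x$ to
$\partial D$. Choose constants $K_0,K_1,K_2$ such that, for all unit vectors
$w$ over $D$,
\[
 \Ric(w,w)\geq K_0,\qquad |R(\cdot,w)w|_{\mathrm{HS}}\leq K_1,\qquad
 |S(w,w)|\leq K_2.
\]
For $\delta_1,\delta_2>0$ and $0<T\leq\infty$, put
\begin{align*}
 \lambda_T&=\frac1T+\frac1{2\delta_2}+K_0^-
 +\frac{\pi\sqrt{(n-1)K_0^-}}{2\delta_x}
 +\frac{\pi^2(n+3+\delta_1^{-1})}{4\delta_x^2},\\
 C_T&=(1+4\delta_1)(K_1^2+4\lambda_T^2)+\frac{\delta_2}2K_2^2 .
\end{align*}

\begin{theorem}\label{estimate}
Let $T<\infty$, and let $u$ be a smooth solution of $(\partial_t+L)u=0$ on
$[0,T)\times D$ with $0\leq u\leq\Lambda$. Then, for $0<\delta_1\leq\frac12$
and $\delta_2>0$,
\[
 |\Hess u_0|^2(x)\leq\tfrac12C_T\,u_0(x)\big(\Lambda-u_0(x)\big).
\]
\end{theorem}

\begin{proof}
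The constants are continuous in $T$ and $\delta_x$. After decreasing both
slightly, we may assume that $u$ is smooth near
$[0,T]\times\overline{B(x,\delta_x)}$, and we apply Section~\ref{sec-formula}
on this ball. Let $|v|=1$ and write
\[
 \lambda=\lambda_T,\qquad K=K_0^-,\qquad\theta=\frac\pi{2\delta_x},\qquad
 c=\frac1T+\theta\sqrt{(n-1)K}+n\theta^2 .
\]
Thus $\lambda=(2\delta_2)^{-1}+K+c+(3+\delta_1^{-1})\theta^2$.

\emph{Choice of $k$.} We adapt the construction of Thalmaier and Wang
\cite{TW}. Let $h=\cos(\theta\rho)$, where $\rho$ is the distance from $x$. On
the ball, off the cut locus, $|\nabla h|\leq\theta$, and
$-\Delta h\leq c-1/T$ by Laplacian comparison. By Kendall's theorem
\cite{Kendall}, It\^o's formula holds for $h(X)$ up to an additional
non-decreasing process carried by the cut locus. For $0<\eps<1$ set
\[
 \phi_t=\sqrt{1-t/T}\;h(X_t),\qquad\sigma=\inf\{t:\phi_t\leq\eps\},\qquad
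 k(t)=\exp\Big(-\lambda\int_0^{t\wedge\sigma}\phi_s^{-2}ds\Big).
\]
Then $\sigma<T$, $\phi_\sigma=\eps$, and $\eps\leq\phi\leq1$ on $[0,\sigma]$.
On this interval we have, for $p>0$,
\begin{equation}\label{phi}
 d\phi^{-p}\leq-p\phi^{-p-1}\langle g,\ptr dB\rangle
 +\tfrac p2\big(c+(p+1)\theta^2\big)\phi^{-p-2}dt,
\end{equation}
where $g=\sqrt{1-t/T}\,\nabla h(X)$ satisfies $|g|\leq\theta$.

\emph{Bound on $A=ka$.} We have
$d|A|^4\leq(2K-4\lambda\phi^{-2})|A|^4dt$. Since
$\lambda\geq K+c+5\theta^2$, inequality \eqref{phi} with $p=4$ gives
$d(\phi^{-4}|A|^4)\mleq-2\lambda\phi^{-6}|A|^4dt$. Localization and Fatou's
lemma yield
\begin{equation}\label{A-bound}
 \eps^{-4}\,\E|A_\sigma|^4+2\lambda\,\E\int_0^\sigma\phi^{-6}|A|^4dt\leq1.
\end{equation}

\emph{Bound on $V=kY$.} By \eqref{Y-equation},
\[
 \D V=\Sigma(\ptr dB)-\big(\lambda\phi^{-2}V+\tfrac12\Ric^\sharp V
 +\tfrac12S(A,A)\big)dt,
\]
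where $\Sigma(e)=R(e,A)A+2\lambda\phi^{-2}\langle A,e\rangle A$. As $R(e,A)A$
is orthogonal to $A$, the Hilbert-Schmidt norm of $\Sigma$ satisfies
$|\Sigma|^2\leq(K_1^2+4\lambda^2)\phi^{-4}|A|^4$. Using \eqref{phi} with
$p=2$, we find
\begin{align*}
 d(\phi^{-2}|V|^2)\mleq\big\{&(c+3\theta^2+K-2\lambda)\phi^{-4}|V|^2
 +\phi^{-2}|\Sigma|^2\\
 &+4\theta\phi^{-3}|\Sigma||V|+K_2\phi^{-2}|A|^2|V|\big\}\,dt .
\end{align*}
By Young's inequality, the last two terms are together at most
\[
 \Big(\frac{\theta^2}{\delta_1}+\frac1{2\delta_2}\Big)\phi^{-4}|V|^2
 +4\delta_1\phi^{-2}|\Sigma|^2+\frac{\delta_2}2K_2^2|A|^4 .
\]
Hence
$d(\phi^{-2}|V|^2)\mleq(C_T\phi^{-6}|A|^4-\lambda\phi^{-4}|V|^2)\,dt$, and
\eqref{A-bound} gives
\begin{equation}\label{V-bound}
 \eps^{-2}\,\E|V_\sigma|^2+\lambda\,\E\int_0^\sigma\phi^{-4}|V|^2dt
 \leq\frac{C_T}{2\lambda}.
\end{equation}
In particular,
$\E I_\sigma^2=\lambda^2\,\E\int_0^\sigma\phi^{-4}|V|^2dt\leq C_T/2$.

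\emph{Conclusion.} Lemma~\ref{integrable} applies because $\dot k$ is bounded.
From $Z_0=\E Z_\sigma$ and $\E I_\sigma=0$ we get
\[
 (\Hess u_0)(v,v)=\E\big[(\Hess u_\sigma)(A_\sigma,A_\sigma)
 +\bd u_\sigma(V_\sigma)\big]
 -\E\big[\big(u_\sigma(X_\sigma)-u_0(x)\big)I_\sigma\big].
\]
The first term is $O(\eps)$ by \eqref{A-bound} and \eqref{V-bound}. The random
variable $u_\sigma(X_\sigma)$ takes values in $[0,\Lambda]$ and has mean
$u_0(x)$, so its variance is at most $u_0(x)(\Lambda-u_0(x))$. Apply the
Cauchy-Schwarz inequality to the second term and let $\eps\downarrow0$.
\end{proof}

\begin{corollary}\label{harmonic}
Let $u$ be a bounded positive harmonic function on $D$, and put
$\|u\|_D=\sup_Du$. Then, for $0<\delta_1\leq\frac12$ and $\delta_2>0$,
\[
 |\Hess u|(x)\leq\left(\sqrt{(1+\delta_1)K_1^2+\tfrac{\delta_2}2K_2^2}
 +\sqrt6\,\lambda_\infty\right)\sqrt{u(x)\big(\|u\|_D-u(x)\big)} .
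\]
\end{corollary}

\begin{proof}
Let $T\to\infty$ in Theorem~\ref{estimate}, and note that
$\frac12(1+4\delta_1)\leq1+\delta_1$ and $2(1+4\delta_1)\leq6$.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Corollary~\ref{harmonic} contains both estimates of
\cite[Theorem~3.5]{CCT}. The first is immediate. The second bounds
$|\Hess u|(x)/\|u\|_D$, for every $\delta_1>0$, by a quantity which is at least
$((1+\delta_1)K_1^2+\frac{\delta_2}2K_2^2)^{1/2}+2\lambda_\infty$. To obtain
it, use $u(\|u\|_D-u)\leq\frac14\|u\|_D^2$ and replace $\delta_1$ by
$\delta_1\wedge\frac12$. This multiplies $\lambda_\infty$ by at most
$\frac32$, and $\frac34\sqrt6<2$.
\item For $0\leq f\leq\Lambda$ on $M$, the choice $u_t=P_{T-t}f$ in
Theorem~\ref{estimate} gives
\[
 |\Hess P_Tf|^2(x)\leq\tfrac12C_T\,P_Tf(x)\big(\Lambda-P_Tf(x)\big).
\]
The constant stays bounded as $T\to\infty$. This estimate differs in form from
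\cite[Theorem~4.2]{CCT}, which we do not rederive.
\end{enumerate}
\end{remark}

\end{document}
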